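\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\vp}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rk}{Remark}
\theoremstyle{definition}
\newtheorem*{nt}{Note}
\newtheorem*{note}{Notation}

\begin{document}

\title{Is Relative Property (T) Stable\\ Under Small Perturbations?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Fisher and Margulis, property (T) extends from unitary
representations to uniformly bounded ones whose bound is close enough to $1$.
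We show that this fails for pairs. We construct a finitely generated group $G$
and a subgroup $H$ with relative property (T) such that, for every $c>1$, there
is a Hilbert space representation $\pi$ of $G$ with
$$\sup_{g\in G}\|\pi(g)\|\le c$$
which has almost invariant vectors but no non-zero $H$-invariant vector. The
representations are built from orientations of Hrushovski's sparse graphs and
from nilpotent matrices that are almost self-adjoint. In \S 5 the same method
shows that, on any group containing a non-Abelian free group, there are
coefficients of uniformly bounded representations which are not uniform limits
of coefficients of unitary ones.
\end{abstract}

{\bf Plan}

\S 0. Introduction

\S 1. Sparse graphs and their orientations

\S 2. Unitary representations

\S 3. Uniformly bounded representations

\S 4. The counterexample

\S 5. An application: The free groups

\setcounter{section}{-1}

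\section{Introduction}\label{sec0}

All groups in this paper are discrete. For a representation $\pi$ of a group
$G$ by invertible operators on a Hilbert space $\cl H$, we put
$$|\pi|=\sup\{\|\pi(g)\|\mid g\in G\},$$
and we call $\pi$ uniformly bounded (u.b.) if $|\pi|<\infty$. The unitary
representations are those with $|\pi|=1$. The following theorem says that
Kazhdan's property survives when this condition is slightly relaxed.

\begin{thm}[Fisher--Margulis \cite{FM}]\label{thm0.1}
Let $G$ be a group with property {\rm (T)}. There is $c>1$ such that every affine
action of $G$ on a Hilbert space whose linear part $\pi$ satisfies $|\pi|\le c$
has a fixed point. In particular, a representation with $|\pi|\le c$ that has
almost invariant vectors has a non-zero invariant vector.
\end{thm}

\begin{nt}
Almost invariant vectors are unit vectors $\xi_i$ such that
$\|\pi(g)\xi_i-\xi_i\|\to0$ for every $g$ in $G$.
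\end{nt}

In many applications it is the relative form of property (T) that is used.

\begin{defn}
Let $H$ be a subgroup of $G$. The pair $(G,H)$ has relative property {\rm (T)} if
every unitary representation of $G$ with almost invariant vectors has a non-zero
$H$-invariant vector.
\end{defn}

For countable $G$, this holds iff $H$ has a fixed point in every affine isometric
action of $G$ on a Hilbert space (see \cite{Jo}). The two halves of Theorem
\ref{thm0.1} thus lead to two questions about a pair $(G,H)$ with relative
property (T).

\begin{itemize}
\item[\bf Q1:] Is there $c>1$ such that every representation of $G$ with
$|\pi|\le c$ and with almost invariant vectors has a non-zero $H$-invariant
vector?
\item[\bf Q2:] Is there $c>1$ such that $H$ has a fixed point in every affine
action of $G$ whose linear part satisfies $|\pi|\le c$?
\end{itemize}

Rigidity for u.b.\ representations has been studied by Bader, Furman, Gelander
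and Monod \cite{BFGM} and, with a prescribed bound $c$, by Vergara \cite{Ve}.
Dumas and Vergara \cite{DV} have recently taken up the relative case. Some
restriction on $c$ is needed already when $H=G$: Shalom showed that
${\rm Sp}(n,1)$ has a u.b.\ affine action without fixed point, and Nishikawa
\cite{Ni} produced a proper one. By Theorem \ref{thm0.1}, examples in which
$G$ is a Kazhdan group say nothing about Q1 or Q2. On the other hand, the proof
of Theorem \ref{thm0.1} passes to a limit as $c\to1$, and such a limit gives no
uniform control over the elements of $H$. To our knowledge neither question has
been answered before. Our main result answers both negatively.

\begin{thm}\label{thm0.3}
There are a finitely generated group $G$ and a subgroup $H$ such that $(G,H)$ has
relative property {\rm (T)} and such that, for every $c>1$, there is a
representation $\pi$ of $G$ on a Hilbert space with the following properties.
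\begin{itemize}
\item[(i)] $|\pi|\le c$.
\item[(ii)] $\pi$ has almost invariant vectors, but no non-zero $H$-invariant
vector.
\item[(iii)] There is an affine action of $G$ with linear part $\pi$ in which the
$H$-orbits are unbounded.
\end{itemize}
\end{thm}

\begin{rem}
Our subgroup $H$ is neither normal nor finitely generated. We do not know the
answer to Q1 or Q2 if one of these conditions is imposed.
\end{rem}

The construction also separates unitary from u.b.\ representations at the level
of single coefficients. Let $B_c(G)$ be the space of coefficients of
representations with $|\pi|\le c$, and let $B(G)=B_1(G)$. The closure $\cl E(G)$
of $B(G)$ in $\ell_\infty(G)$ is the Eberlein algebra, for which see \cite{SS}.
On a free group, $B_c(G)\ne B(G)$ for all $c>1$ (see \cite{PS,BF}). However,
the usual witnesses, such as $z^{|g|}$ with $|z|<1$ or the indicator function of
the generators, lie in $\cl E(G)$. Rudin \cite{Ru} and Chou \cite{Ch} found
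weakly almost periodic functions outside $\cl E(G)$, on $\bb Z$ and on other
amenable groups, but there $B_c(G)=B(G)$ by the Day--Dixmier theorem.

\begin{thm}\label{thm0.5}
Let $G$ be a group containing a non-Abelian free subgroup. There is a subset
$A\subset G$ such that $1_A\in B_c(G)$ for every $c>1$, while
$$\inf\{\|1_A-\varphi\|_\infty\mid\varphi\in B(G)\}=1/2 .$$
\end{thm}

The paper is organized as follows. In \S \ref{sec1} we recall Hrushovski's generic
graphs, which look like trees up to a large scale $L$, and we show that they
carry orientations in which almost every vertex has at most one outgoing edge.
In \S \ref{sec2} we show that unitary representations of their automorphism groups
are very rigid, with constants independent of $L$. The main work is in
\S \ref{sec3}. There we show that for large $L$ the same groups have
representations with $|\pi|$ close to $1$ that are not rigid at all. Theorem
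\ref{thm0.3} is deduced in \S \ref{sec4} and Theorem \ref{thm0.5} in \S \ref{sec5}.

Several ingredients come from earlier work. On a tree oriented towards an end,
the norms of \S \ref{sec3} are matrix-valued versions of those behind the analytic
family of Pytlik and Szwarc \cite{PS}. The passage from a splitting of a kernel
into a row part and a column part to a u.b.\ representation is due to Bo\.zejko
and Fendler \cite{BF}. Orientations of Hrushovski's graphs were used by Evans,
Hubi\v cka and Ne\v set\v ril \cite{EHN} to disprove amenability. The argument of
\S \ref{sec2} is in the spirit of Tsankov \cite{Ts}. The closest precedent for
Theorem \ref{thm0.5} is the result of Ben Yaacov, Ibarluc\'\i a and Tsankov
\cite{BIT} that the Polish automorphism group of Hrushovski's pseudoplane has
weakly almost periodic functions outside its Eberlein algebra.

\section{Sparse graphs and their orientations}\label{sec1}

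\begin{note}
Graphs are simple and countable, and a set of vertices is identified with the
subgraph it induces. We write $d$ for the graph distance and $x\sim y$ for
adjacency. Fix an integer $L\ge2$. For a finite graph $A$ with $e(A)$ edges, let
$$\delta(A)=(L+1)|A|-L\,e(A).$$
Let $\cl C_L$ be the class of finite graphs all of whose non-empty subsets $C$
satisfy $\delta(C)\ge L+1$, and even $\delta(C)\ge L+2$ if $C$ contains an edge.
A graph is \emph{$L$-sparse} if all its finite subgraphs are in $\cl C_L$.
\end{note}

A path with $\ell$ edges has $\delta=L+1+\ell$, and a cycle with $\ell$ edges has
$\delta=\ell$. Thus paths belong to $\cl C_L$, and an $L$-sparse graph has girth at
least $L+2$.

A finite subset $A$ of a graph $B$ is \emph{closed}, written $A\le B$, if
$\delta(A)\le\delta(C)$ for every finite $C$ with $A\subset C\subset B$. In an
$L$-sparse graph the empty set, the vertices and the edges are closed. Since
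$\delta(A\cup C)+\delta(A\cap C)\le\delta(A)+\delta(C)$, we have
$$A\le B,\quad C\subset B\quad\Longrightarrow\quad\delta(A\cap C)\le\delta(C).$$
In particular the relation $\le$ is transitive.

Suppose that $A\le B_1$ and $A\le B_2$ with $B_1,B_2\in\cl C_L$. The \emph{free
amalgam} $D$ is obtained by gluing $B_1$ and $B_2$ along $A$ and adding no edge.
For $C\subset D$ and $i=1,2$ we have
\begin{equation}\label{eq1.1}
\delta(C)=\delta(C\cap B_1)+\delta(C\cap B_2)-\delta(C\cap A)\ge\delta(C\cap B_i).
\end{equation}
Hence $D\in\cl C_L$ and $B_i\le D$. Fra\"\i ss\'e's theorem for closed embeddings,
as used by Hrushovski \cite{Hr} (see \cite{BS} or \cite[\S 2]{EHN}), therefore
gives the following.

\begin{pro}\label{pro1.1}
There is a countable $L$-sparse graph $M_L$ with the following properties.
\begin{itemize}
\item[(i)] Every finite subset is contained in a finite closed subset.
\item[(ii)] If $A\le M_L$ and $A\le B\in\cl C_L$, then the inclusion of $A$ extends
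to an isomorphism of $B$ onto a closed subset of $M_L$.
\item[(iii)] Every isomorphism between finite closed subsets extends to an
automorphism of $M_L$.
\end{itemize}
\end{pro}

We call two distinct non-adjacent vertices \emph{independent} if they form a
closed set. By (iii), any two ordered independent pairs are conjugate. A
\emph{closed path} is an induced path whose vertex set is closed; by (ii) these
exist in every length.

\begin{lem}\label{lem1.2}
In $M_L$, the ends of a closed path of length $\ell\ge L+1$ are independent.
Independent vertices are at distance $>L$, and there are arbitrarily large sets
of pairwise independent vertices. The graph $M_L$ is connected.
\end{lem}

\begin{proof}
A non-adjacent pair has $\delta=2L+2$. A subset of the path containing both ends is
either the whole path, with $\delta=L+1+\ell\ge2L+2$, or has at least two
components, each with $\delta\ge L+1$. This proves the first assertion. A path of
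length at most $L$ has $\delta<2L+2$, so it cannot join independent vertices.

Let $A$ be a finite closed set. Applying (ii) to the disjoint union of $A$ and a
point, we find a vertex independent of every vertex of $A$. Repeating this gives
large pairwise independent sets. It also shows that any two vertices are
independent of a common third one. Since an independent pair is conjugate to the
pair of ends of a path, $M_L$ is connected.
\end{proof}

We now turn to orientations. In an oriented graph, $\deg^+(x)$ is the number of
edges leaving $x$. We call $x$ a \emph{sink} if $\deg^+(x)=0$ and a \emph{fork} if
$\deg^+(x)=2$.

\begin{defn}
An orientation is \emph{$m$-admissible} if $\deg^+\le2$ everywhere and any two
forks are at distance $>m$. It is \emph{rooted at $o$} if moreover $o$ is a sink
and all forks are at distance $>m$ from $o$.
\end{defn}

The next lemma rests on the familiar fact that sparse graphs of large girth
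contain long threads of vertices of degree two (cf.\ \cite{GGH}).

\begin{lem}\label{lem1.4}
Let $m\ge1$ and $L\ge6m+5$. For any vertex $o$ of an $L$-sparse graph $X$, there is
an $m$-admissible orientation of $X$ rooted at $o$.
\end{lem}

\begin{proof}
Assume first that $X$ is finite, and argue by induction on $|X|$, the case
$X=\{o\}$ being trivial. If some $y\ne o$ has degree at most $1$, orient
$X\setminus\{y\}$ and direct the edge at $y$, if any, away from $y$.

Otherwise we claim that there is a path $y_0,\dots,y_{2m+2}$ whose interior
vertices have degree $2$ and are different from $o$. This is clear if some
component not containing $o$ is a cycle. If there is no such component, let $V$ be
the set of vertices other than $o$ of degree at least $3$. The edges are
partitioned into $t\ge1$ threads, that is, paths or cycles with ends in
$V\cup\{o\}$ and interior outside this set. Counting ends gives $2t\ge3|V|$. If the
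threads have lengths $\ell_1,\dots,\ell_t$, then
$$0\le\delta(X)-(L+1)=(L+1)|V|+\sum_{i=1}^t(\ell_i-1-L).$$
So $\sum\ell_i\ge(L+1)(t-|V|)\ge(L+1)t/3$. Hence some thread has length at least
$2m+2$, which proves the claim.

Delete the interior of this path, orient what remains, and direct the path from
its midpoint $y_{m+1}$ towards both ends. The old out-degrees are unchanged, and
the path creates no new distance $\le m$ between old vertices. The only new fork
is $y_{m+1}$, which is at distance $>m$ from all old vertices. This completes the
induction.

If $X$ is infinite, exhaust it by finite subsets containing $o$, orient them, and
pass to a subsequence along which the direction of each edge stabilizes. A
violation of the required properties involves finitely many edges, so none occurs
in the limit.
\end{proof}

\section{Unitary representations}\label{sec2}

\begin{note}
An action of a group $\Lambda$ on $M_L$ is \emph{rich} if every isomorphism between
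finite closed subsets is induced by an element of $\Lambda$. There are only
countably many such isomorphisms, so some countable group acts richly. Given a
rich action, we fix a vertex $o$, its stabilizer $K$, and an element $s$ with
$so\sim o$.
\end{note}

The group $\Lambda$ is transitive on vertices and on ordered edges, and $M_L$ is
connected. Hence $K$ and $s$ generate $\Lambda$.

\begin{thm}\label{thm2.1}
Let $\Lambda$ act richly on $M_L$, and let $\sigma$ be a unitary representation of
$\Lambda$. Let $P$ and $E$ be the orthogonal projections onto the $K$-invariant
and the $\Lambda$-invariant vectors. Then
\begin{equation}\label{eq2.1}
P\sigma(s)P=E .
\end{equation}
Moreover, $P\sigma(g)P=E$ whenever $o$ and $go$ are independent.
\end{thm}

\begin{proof}
Let $T=P\sigma(s)P$. For a $K$-invariant vector $\xi$ and a vertex $x=go$, write
$\xi_x=\sigma(g)\xi$. We claim that for all $K$-invariant $\xi,\eta$ and every closed
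path $x_0,\dots,x_\ell$ with $\ell\ge1$,
\begin{equation}\label{eq2.2}
\langle\xi_{x_\ell},\eta_{x_0}\rangle=\langle T^\ell\xi,\eta\rangle .
\end{equation}
By richness the left side does not depend on the closed path. Call it
$t_\ell(\xi,\eta)$. For $\ell=1$, \eqref{eq2.2} is the definition of $T$, and
reversing the edge shows that $T=T^*$. It remains to prove that
$t_{\ell+1}(\xi,\eta)=t_\ell(T\xi,\eta)$.

The vector $T\xi=P\xi_{so}$ lies in the closed convex hull of the $K$-orbit of
$\xi_{so}$. Hence, given $\vp>0$ and a closed path $A=\{x_0,\dots,x_\ell\}$, there is a
finite convex combination with $y_i\sim x_\ell$ such that
\begin{equation}\label{eq2.3}
\Big\|(T\xi)_{x_\ell}-\sum\lambda_i\xi_{y_i}\Big\|<\vp .
\end{equation}
Let $B$ be a finite closed set containing $x_\ell$ and the $y_i$. By Proposition
\ref{pro1.1}(ii), we can realize the free amalgam of $A$ and a copy $B'$ of $B$ over
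$\{x_\ell\}$ as a closed set $A\cup B'$ of $M_L$. Then $B'$ is closed, so some
$k\in\Lambda$ fixes $x_\ell$ and maps $B$ onto $B'$.

Each $A\cup\{ky_i\}$ is an induced path. It is closed: if
$A\cup\{ky_i\}\subset C\subset A\cup B'$, then $C\cap B'$ contains an edge, and
\eqref{eq1.1} gives $\delta(C)\ge\delta(A)+1=\delta(A\cup\{ky_i\})$. Now apply
$\sigma(k)$, which fixes $(T\xi)_{x_\ell}$, to \eqref{eq2.3} and take the inner
product with $\eta_{x_0}$. We obtain
$$|t_\ell(T\xi,\eta)-t_{\ell+1}(\xi,\eta)|\le\vp\|\eta\|,$$
and the claim follows.

By Lemma \ref{lem1.2} and \eqref{eq2.2}, whenever $o$ and $go$ are independent,
$$P\sigma(g)P=T^{L+1}=T^{L+2}.$$
Since $T$ is self-adjoint, it is therefore a projection. If $T\xi=\xi$, then $\xi$
is $K$-invariant and $\|P\sigma(s)\xi\|=\|\sigma(s)\xi\|$, so that
$\sigma(s)\xi=P\sigma(s)\xi=\xi$. Thus $\xi$ is $\Lambda$-invariant. Conversely $T$
fixes the $\Lambda$-invariant vectors, so $T=E$.
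\end{proof}

\begin{cor}\label{cor2.2}
The normal closure $N$ of $K$ in $\Lambda$ is $\Lambda$.
\end{cor}

\begin{proof}
For the representation on $\ell_2(\Lambda/N)$ we have $P=I$. By \eqref{eq2.1} the
unitary $\sigma(s)$ is a projection, so $s\in N$.
\end{proof}

\section{Uniformly bounded representations}\label{sec3}

The aim of this section is the following result, to be contrasted with
\eqref{eq2.1}.

\begin{thm}\label{thm3.1}
For every $\vp>0$ there is an integer $L$ with the following property. Let $X$ be a
connected $L$-sparse graph with a base vertex $o$. Then there are a
representation $\pi$ of ${\rm Aut}(X)$ on a Hilbert space and a unit vector $\xi$
such that:
\begin{itemize}
\item[(i)] $|\pi|\le1+\vp$.
\item[(ii)] $\pi(g)\xi=\xi$ if $go=o$, and $\|\pi(g)\xi-\xi\|\le\vp$ if $go\sim o$.
\item[(iii)] $\|\pi(g)\xi-\xi\|\ge1/2$ if $d(go,o)>L$.
\item[(iv)] Let $\Gamma\subset{\rm Aut}(X)$ be a subgroup such that every orbit of
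vertices contains arbitrarily large sets of points at mutual distance $>L$.
Then there is no non-zero $\Gamma$-invariant vector.
\end{itemize}
\end{thm}

On a tree, the kernel $r^{d(x,y)}$ with $0<r<1$ is positive definite, and for $r$
close to $1$ it gives a unitary representation with the property (ii). On $M_L$
this is ruled out by the long cycles. We will replace $r$ by a nilpotent matrix,
which does not see them. Since this matrix can be taken almost self-adjoint, the
resulting representation is almost unitary.

\begin{note}
We write $|\cdot|$ for the Euclidean norm on ${\bb C}^n$, $n\ge2$. Let $0\le r<1$, and let
$Y$ and $Z$ be operators on ${\bb C}^n$ such that
\begin{equation}\label{eq3.1}
Y=Y^*,\qquad\|Y\|\le r,\qquad Z^n=0,\qquad\|Z-Y\|\le\tau\le(1-r)^3/20 .
\end{equation}
Put $\rho=(1+r)/2$ and $W=(I-Y^2)^{-1/2}$. Then $\|Z\|\le\rho$, $\|W^{-1}\|\le1$ and
$\|W\|^2\le(1-r)^{-1}$.

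Let $m=2n+2$, and let $X$ be a connected graph of girth $>m$. ``Admissible'' will mean
$m$-admissible. For an admissible orientation $\omega$ and $f\colon X\to{\bb C}^n$, let
\begin{align*}
S_\omega(f)&=\sum_{x\to y}|W(f(x)-Zf(y))|^2+\sum_{x\ {\rm sink}}|f(x)|^2,\\
\cl E_\omega(f)&=S_\omega(f)-\sum_{x\ {\rm fork}}|f(x)|^2 .
\end{align*}
The second expression is only considered when $S_\omega(f)<\infty$.
\end{note}

\begin{klem}\label{lem3.2}
Let $\omega$ and $\omega'$ be admissible, and suppose that $S_\omega(f)<\infty$. Then
\begin{equation}\label{eq3.2}
\tfrac14S_\omega(f)\le\cl E_\omega(f)\le S_\omega(f).
\end{equation}
Moreover $S_{\omega'}(f)<\infty$, and
\begin{equation}\label{eq3.3}
|\cl E_{\omega'}(f)-\cl E_\omega(f)|\le\frac{2048\,\tau}{(1-r)^3}\ \cl E_\omega(f).
\end{equation}
\end{klem}

The proof uses the following observation. Fix a vertex $w$. Since the girth
exceeds $2n+2$, the edges having an end within distance $n$ of $w$ form a tree. Say
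that an edge of this tree has \emph{level} $j$ if it joins vertices at distances
$j$ and $j+1$ from $w$, so that $0\le j\le n$. An oriented edge is \emph{outward} if
it points away from $w$.

\begin{lem}\label{lem3.3}
An admissible orientation has at most two outward edges at each level. If it is
rooted at $w$, it has none.
\end{lem}

\begin{proof}
Let $N_j$ be the number of outward edges of level $j$. Then $N_0=\deg^+(w)$. Let
$d(y,w)=j$ with $1\le j\le n$. If the edge joining $y$ to its parent is outward, then
$y$ emits $\deg^+(y)$ outward edges. Otherwise it emits $\deg^+(y)-1$ of them. Hence
$N_j-N_{j-1}$ is at most the number of forks at distance $j$ from $w$. There is at
most one fork within distance $n$ of $w$, and none in the rooted case.
\end{proof}

\begin{proof}[Proof of Key Lemma \ref{lem3.2}]
Step 1: Expansion along a path. Write $u(x\to y)=W(f(x)-Zf(y))$ for the edges of
$\omega$. Let $x=x_0\to x_1\to\cdots\to x_k$ be a directed path, continued until
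$k=n$ or until it reaches a sink. Then $d(x,x_j)=j$, and
\begin{equation}\label{eq3.4}
f(x)=\sum_{j<k}Z^jW^{-1}u(x_j\to x_{j+1})+Z^kf(x_k),
\end{equation}
where the last term vanishes if $k=n$. Let $U(w)^2$ be the sum of $|u|^2$ over the
edges leaving $w$, or $|f(w)|^2$ if $w$ is a sink. Thus
$S_\omega(f)=\sum_wU(w)^2$. By \eqref{eq3.4} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq3.5}
|f(x)|^2\le\frac1{1-\rho}\sum_{j\le\min(k,n-1)}\rho^j\,U(x_j)^2 .
\end{equation}

Step 2: The forks. Consider the row operator
$(W^{-1},ZW^{-1},\dots,Z^{k-1}W^{-1},Z^k)$ appearing in \eqref{eq3.4}. With $Y$ in
place of $Z$ it has norm $1$, because
$$\sum_{j<k}Y^{2j}(I-Y^2)+Y^{2k}=I.$$
Since $\|Z^j-Y^j\|\le j\rho^{j-1}\tau$, its norm is at most
$1+\tau(1-\rho)^{-2}\le6/5$. Hence $|f(x)|^2$ is at most $3/2$ times the sum of those
terms of $S_\omega(f)$ that occur in \eqref{eq3.4}.

If $x$ is a fork, apply this to two paths starting with the two edges that leave
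$x$. They meet only at $x$, so $|f(x)|^2$ is at most $3/4$ times the sum of the terms
occurring on the two paths. Paths issued from different forks are disjoint, since
forks are more than $2n$ apart. Summing over the forks gives \eqref{eq3.2}.

Step 3: The reversed edges. Let $D$ be the set of edges on which $\omega$ and
$\omega'$ differ, and let $V$ be the set of their ends. We claim that
\begin{equation}\label{eq3.6}
\sum_{x\in V}|f(x)|^2\le\frac8{(1-\rho)^2}\,S_\omega(f).
\end{equation}
Fix a vertex $w$. An edge of $D$ of level $j$ is outward for one of the two
orientations. By Lemma \ref{lem3.3}, there are at most $4$ such edges. A vertex at
distance $j\le n$ from $w$ lies only on edges of level $j-1$ or $j$. So at most $8$
points of $V$ are at distance $j$ from $w$. Now choose a directed path for each $x$
in $V$ and sum \eqref{eq3.5} over $x$. For given $j$ and $w$, the term $\rho^jU(w)^2$
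occurs at most $8$ times. This proves \eqref{eq3.6}.

Each vertex lies on at most $4$ edges of $D$, since each such edge leaves it in
$\omega$ or in $\omega'$. Also, a sink of $\omega'$ outside $V$ is a sink of $\omega$.
So \eqref{eq3.6} shows that $S_{\omega'}(f)<\infty$, and that all the sums below
converge absolutely.

Step 4: Cancellation. Since $Y$ is self-adjoint and $W^2(I-Y^2)=I$, we have the
identity
$$|W(a-Yb)|^2-|W(b-Ya)|^2=|a|^2-|b|^2\qquad(a,b\in{\bb C}^n).$$
Replacing $Y$ by $Z$ inside the parentheses changes the left side by at most
$$2\tau\|W\|^2(|a|+|b|)^2\le4\tau\|W\|^2(|a|^2+|b|^2).$$
On the other hand,
$$\cl E_\omega(f)=\sum_{x\to y}|W(f(x)-Zf(y))|^2+\sum_x(1-\deg^+_\omega(x))|f(x)|^2,$$
and
$$\sum_{\{x,y\}\in D,\ x\to y\ {\rm in}\ \omega}\big(|f(x)|^2-|f(y)|^2\big)
=\sum_x\big(\deg^+_\omega(x)-\deg^+_{\omega'}(x)\big)|f(x)|^2 .$$
Thus only the errors caused by replacing $Y$ by $Z$ survive in
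$\cl E_\omega(f)-\cl E_{\omega'}(f)$. Therefore
$$|\cl E_\omega(f)-\cl E_{\omega'}(f)|\le16\,\tau\|W\|^2\sum_{x\in V}|f(x)|^2 .$$
Together with \eqref{eq3.6}, \eqref{eq3.2} and $1-\rho=(1-r)/2$, this gives
\eqref{eq3.3}.
\end{proof}

Suppose now that $X$ has an admissible orientation $\omega$ rooted at $o$. Let $\cl H$ be
the space of all $f\colon X\to{\bb C}^n$ with $S_\omega(f)<\infty$, with the norm
$\|f\|=\cl E_\omega(f)^{1/2}$. By \eqref{eq3.2} and \eqref{eq3.5}, this is a
Euclidean norm for which point evaluations are continuous. By Fatou's lemma it is
complete. For $g\in{\rm Aut}(X)$ put
$$(\pi(g)f)(x)=f(g^{-1}x).$$
The orientation $g^{-1}\omega$ is admissible, and
$\cl E_\omega(\pi(g)f)=\cl E_{g^{-1}\omega}(f)$. So $\pi$ is a representation on
$\cl H$, and
\begin{equation}\label{eq3.7}
|\pi|^2\le1+\frac{2048\,\tau}{(1-r)^3}.
\end{equation}
For a unit vector $v\in{\bb C}^n$ and a vertex $x$, define
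$$f_x(y)=Z^{d(x,y)}v .$$
Note that $\pi(g)f_x=f_{gx}$.

\begin{lem}\label{lem3.4}
We have $f_o\in\cl H$ and $\|f_o\|=1$. If $x\sim o$, then
$$\|f_x-f_o\|^2=|(I-Z)v|^2+|W(I-Z^2)v|^2 .$$
\end{lem}

\begin{proof}
Since $Z^n=0$, both functions are supported in the ball of radius $n$ around $o$.
By Lemma \ref{lem3.3}, all edges meeting this ball point towards $o$. The ball
contains no fork, and no sink other than $o$.

On each of these edges $y\to y'$ we have $f_o(y)=Zf_o(y')$. So only the sink $o$
contributes to $\cl E_\omega(f_o)$, and $\|f_o\|=|v|=1$. Likewise
$f_x(y)=Zf_x(y')$ on each of them except $x\to o$, where
$f_x(x)-Zf_x(o)=(I-Z^2)v$. Finally $(f_x-f_o)(o)=(Z-I)v$.
\end{proof}

It remains to choose the matrices. The following example is classical (see
Kahan \cite{Ka}).

\begin{lem}\label{lem3.5}
For any $0<r<1$ and $\tau>0$, there are $n$, operators $Y=Y^*$ and $Z$ on ${\bb C}^n$, and
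a unit vector $v$, such that
$$\|Y\|=r,\qquad Yv=rv,\qquad Z^n=0,\qquad\|Z-Y\|\le\tau .$$
\end{lem}

\begin{proof}
Let $N$ be the nilpotent shift on ${\bb C}^n$ and let $Z_0=\sum_{k=1}^{n-1}N^k/k$. The
imaginary part of $Z_0$ is a Toeplitz matrix with symbol
$\sum_{k<n}(\sin kt)/k$, so its norm is bounded by an absolute constant. The real
part has non-negative entries, so its norm $\lambda_n$ is an eigenvalue. Testing on
the constant vector gives
$$\lambda_n\ge\sum_{k<n}\frac{1-k/n}{k}\ge\log n-1 .$$
Take $n$ large, $Z=rZ_0/\lambda_n$ and $Y=(Z+Z^*)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
Choose $0<r<1$ with $(1-r)^2+(1-r^2)<\vp^2$. Then choose $\tau\le(1-r)^3/20$ so small
that the right side of \eqref{eq3.7} is at most $(1+\vp)^2$ and that
$$(1-r+\tau)^2+\Big(\sqrt{1-r^2}+\frac{2\tau}{\sqrt{1-r}}\Big)^2\le\vp^2 .$$
Take $n,Y,Z,v$ from Lemma \ref{lem3.5}, and let $m=2n+2$ and $L=6m+5$. An
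$L$-sparse graph has girth $>m$, and by Lemma \ref{lem1.4} it has an admissible
orientation rooted at $o$. Let $\pi$ be as above and $\xi=f_o$.

Then (i) is \eqref{eq3.7}. Assertion (ii) follows from Lemma \ref{lem3.4}, since
$Yv=rv$ and $\|Z^2-Y^2\|\le2\tau$. If $d(go,o)>L$, then $f_{go}-f_o$ takes the
value $-v$ at the sink $o$, and \eqref{eq3.2} gives (iii).

For (iv), let $f$ be $\Gamma$-invariant and let $x$ be a vertex. Take $p$ points of the
orbit of $x$ at mutual distance $>L$. The directed paths used in \eqref{eq3.5} at
these points are disjoint, so
$$p\,|f(x)|^2\le(1-\rho)^{-1}S_\omega(f).$$
As $p$ is arbitrary, $f(x)=0$.
\end{proof}

\section{The counterexample}\label{sec4}

For $k\ge1$, let $L_k$ be the integer given by Theorem \ref{thm3.1} for
$\vp=4^{-k}$. Let $\Lambda_k$ be a countable group acting richly on $M_{L_k}$, and let
$o_k$, $K_k$, $s_k$ be as in \S \ref{sec2}. Inside $\prod_k\Lambda_k$ we consider
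$$K=\bigoplus_kK_k,\qquad H=\bigoplus_k\Lambda_k,\qquad s=(s_k)_{k\ge1},\qquad
\Lambda=\langle H,s\rangle .$$
We regard $\Lambda_k$ as a subgroup of $H$.

By the theorem of Delzant \cite{De} and Ol'shanskii \cite{Ol}, every countable
group embeds in a quotient of any given non-elementary hyperbolic group. Applying
this to a cocompact lattice in ${\rm Sp}(2,1)$, we embed $K$ in a finitely generated
group $Q$ with property (T). Our group is the amalgamated product
$$G=Q*_K\Lambda .$$

\begin{lem}\label{lem4.1}
The group $G$ is generated by $Q$ and $s$. In particular it is finitely generated.
\end{lem}

\begin{proof}
The subgroup $\langle K,s\rangle$ contains $K_k$, and its projection to the $k$-th
coordinate is $\langle K_k,s_k\rangle=\Lambda_k$. So it contains the normal closure of
$K_k$ in $\Lambda_k$, which is $\Lambda_k$ by Corollary \ref{cor2.2}. Hence
$\langle K,s\rangle=\Lambda$.
\end{proof}

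\begin{pro}\label{pro4.2}
The pair $(G,H)$ has relative property {\rm (T)}.
\end{pro}

\begin{proof}
Let $\sigma$ be a unitary representation of $G$ with almost invariant vectors. Since
$Q$ has property (T), these vectors are asymptotically close to $Q$-invariant ones
(see \cite[\S 1.1]{BHV}). So there is a $Q$-invariant unit vector $\xi$ with
$|\langle\sigma(s)\xi,\xi\rangle|\ge1/2$.

Let $P_k$ and $E_k$ be the projections onto the $K_k$-invariant and the
$\Lambda_k$-invariant vectors. Fix $p$ and write $s=s_1\cdots s_p\,t$. The element
$t\in\Lambda$ commutes with $\Lambda_1,\dots,\Lambda_p$, and these subgroups commute with
one another. Since $P_k\xi=\xi$ for all $k$, Theorem \ref{thm2.1} gives
$$\langle\sigma(s)\xi,\xi\rangle
=\Big\langle\prod_{k\le p}\big(P_k\sigma(s_k)P_k\big)\,\sigma(t)\xi,\xi\Big\rangle
=\langle\sigma(t)\xi,E_1\cdots E_p\xi\rangle .$$
Thus $\|E_1\cdots E_p\xi\|\ge1/2$. The projections $E_1\cdots E_p$ decrease to the
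projection onto the $H$-invariant vectors, which is therefore non-zero.
\end{proof}

To apply Theorem \ref{thm3.1}, we need actions of the whole group $G$ on sparse
graphs.

\begin{lem}\label{lem4.3}
For each $k$, the group $G$ acts on a connected $L_k$-sparse graph $X_k$ with a
vertex $o_k$, in such a way that $Q$ fixes $o_k$ and $so_k\sim o_k$. Moreover, every
$\Lambda_k$-orbit contains arbitrarily large sets of points at mutual distance
$>L_k$.
\end{lem}

\begin{proof}
Write $M=M_{L_k}$. The group $\Lambda$ acts on $M$ through its $k$-th coordinate. Let
$A\supset K$ be the stabilizer of $o_k$ in $\Lambda$, and let $B=Q*_KA$. Then
$G=B*_A\Lambda$. Let $X_k$ have vertex set $G/B$, which contains $\Lambda/A=M$. Its
edges are the $G$-translates of the edges of $M$. The assertions about $Q$ and $s$
are then clear.

The incidence graph between the vertices of $X_k$ and the copies $gM$ of $M$ is the
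Bass--Serre tree of $B*_A\Lambda$. In other words, $X_k$ is a tree of copies of $M$
glued along single vertices. Hence $X_k$ is connected and $M$ is isometrically
embedded in it. Every finite subgraph of $X_k$ is contained in one obtained from
members of $\cl C_{L_k}$ by successive free amalgams over one vertex. By
\eqref{eq1.1}, $X_k$ is $L_k$-sparse.

Let $z$ be a vertex of $X_k$, and let $y$ be the nearest vertex of $M$. By Lemma
\ref{lem1.2}, there are arbitrarily many $h_i\in\Lambda_k$ such that the points
$h_iy$ are at mutual distance $>L_k$. For $i\ne j$, any path from $h_iz$ to $h_jz$
passes through $h_iy$ and $h_jy$, so $d(h_iz,h_jz)>L_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Lemma \ref{lem4.1} and Proposition \ref{pro4.2} give the first assertions. Let
$(\pi_k,\xi_k)$ be the representation of $G$ and the unit vector obtained by applying
Theorem \ref{thm3.1} to $X_k$. Then $|\pi_k|\le1+4^{-k}$, the vector $\xi_k$ is
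$Q$-invariant, and
\begin{equation}\label{eq4.1}
\|\pi_k(s)\xi_k-\xi_k\|\le4^{-k}.
\end{equation}
By Theorem \ref{thm3.1}(iv), $\pi_k$ has no non-zero $\Lambda_k$-invariant vector.

Given $c>1$, choose $k_0$ with $1+4^{-k_0}\le c$, and let
$$\pi=\bigoplus_{k\ge k_0}\pi_k .$$
Then $|\pi|\le c$, and $\pi$ has no non-zero $H$-invariant vector. By Lemma
\ref{lem4.1} and \eqref{eq4.1}, for each $g$ in $G$ we have
$\|\pi_k(g)\xi_k-\xi_k\|=O(4^{-k})$. So the vectors $\xi_k$ are almost invariant. This
proves (i) and (ii).

The same estimate shows that
$$b(g)=\big(2^k(\pi_k(g)\xi_k-\xi_k)\big)_{k\ge k_0}$$
is square summable. It is a cocycle, so $g\cdot\eta=\pi(g)\eta+b(g)$ defines an affine
action. For each $k\ge k_0$ there is $h\in\Lambda_k$ with $d(ho_k,o_k)>L_k$, and then
$\|b(h)\|\ge2^{k-1}$ by Theorem \ref{thm3.1}(iii). Thus the $H$-orbit of $0$ is
unbounded. Since $|\pi|<\infty$, so are all the $H$-orbits.
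\end{proof}

\section{An application: The free groups}\label{sec5}

For Theorem \ref{thm0.5} a single graph suffices, and the Key Lemma is only needed
for $2\times2$ matrices. In that case $\pi$ is essentially the triangular
representation of \cite{BF}.

\begin{proof}[Proof of Theorem \ref{thm0.5}]
Let $L=41$. Every countable group is a quotient of the free group ${\bb F}_\infty$ on
countably many generators, so ${\bb F}_\infty$ acts richly on $M_L$. With $o$, $K$, $s$
as in \S \ref{sec2}, put
$$A=\{g\in{\bb F}_\infty\mid go\sim o\}.$$

In \eqref{eq3.1} take $n=2$, $r=0$ and $Y=0$, and define $Z$ by $Ze_1=\tau e_2$ and
$Ze_2=0$, where $0<\tau\le1/20$. Here $m=6$, so Lemma \ref{lem1.4} applies to $M_L$.
By \eqref{eq3.7} we obtain a representation with $|\pi|^2\le1+2048\tau$. With $v=e_1$,
we have
$$\tau^{-1}\big\langle(\pi(g)f_o)(o),e_2\big\rangle
=\tau^{-1}\big\langle Z^{d(go,o)}e_1,e_2\big\rangle=1_A(g).$$
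Evaluation at $o$ is continuous on $\cl H$, and $\tau$ is arbitrarily small. Hence
$1_A\in B_c({\bb F}_\infty)$ for all $c>1$.

Now let $\varphi=\langle\sigma(\cdot)\xi,\eta\rangle$ with $\sigma$ unitary, and let
$\theta=\|1_A-\varphi\|_\infty$. Put $\psi=\langle\sigma(\cdot)P\xi,P\eta\rangle$. The
vectors $P\xi$ and $P\eta$ lie in the closed convex hulls of the $K$-orbits of $\xi$
and $\eta$. So $\psi$ is a uniform limit of convex combinations of the functions
$g\mapsto\varphi(kgk')$ with $k,k'\in K$. Since $KAK=A$, we get
$\|1_A-\psi\|_\infty\le\theta$. Choose $g$ such that $o$ and $go$ are independent. By
Theorem \ref{thm2.1},
$$\psi(s)=\langle E\xi,\eta\rangle=\psi(g).$$
But $s\in A$ and $g\notin A$, so $\theta\ge1/2$.

Finally, a group $G$ as in the statement contains ${\bb F}_\infty$, and we view $A$ as a
subset of $G$. Induction of representations preserves $|\pi|$ (see
\cite[Proposition 0.5]{Pi}), and the extension by zero of a coefficient of $\pi$ is
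a coefficient of the induced representation. So $1_A\in B_c(G)$ for all $c>1$. By
restriction to ${\bb F}_\infty$, the distance from $1_A$ to $B(G)$ is at least $1/2$. The
constant function $1/2$ attains this value.
\end{proof}

Coefficients of u.b.\ representations are Herz--Schur multipliers, and more
generally they belong to all the multiplier spaces $M_d(G)$ of \cite{Pi}. Hence:

\begin{cor}
If $G$ contains a non-Abelian free subgroup, then there is an idempotent
Herz--Schur multiplier on $G$, belonging to $M_d(G)$ for every $d$, which is not in
the Eberlein algebra $\cl E(G)$.
\end{cor}

\begin{rk}
By the Tits alternative and the Day--Dixmier theorem, it follows that a linear
group $G$ is amenable iff all coefficients of its u.b.\ representations lie in
$\cl E(G)$.
\end{rk}

\end{document}
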